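\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Periodic orbits without Poincar\'e sections]
{Periodic orbits via bricks: a proof without Poincar\'e sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B30; Secondary: 37C27, 55M20.}
\keywords{Periodic orbit, isolating block, brick decomposition,
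infinite cyclic cover, Lefschetz number.}

\begin{abstract}
A theorem of Mrozek, Srzednicki, Thorpe, and Wanner detects a periodic
orbit of a semiflow from the homology of an isolating block and a
combinatorial condition on a decomposition of the block into bricks.
The known proof constructs a Poincar\'e section and then invokes the
Conley index criterion of McCord, Mischaikow, and Mrozek. We give a
direct proof which needs neither step. The orbit comes from a fixed
point of an explicit map on an infinite cyclic cover, and the only tools
are standard facts on absolute neighborhood retracts and the fixed point
index. The proof also covers a borderline case of the theorem in which
the earlier argument needs an additional hypothesis.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Periodic solutions of a differential equation can rarely be written
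down, so one looks for existence criteria which need only coarse
information. One such criterion is the main result of Mrozek,
Srzednicki, Thorpe, and Wanner~\cite[Theorem~4.6]{MSTW}. An isolating
block~$A$ is cut into bricks, and the bricks are grouped into $p\ge 3$
cyclically arranged sets $A_0,\ldots,A_{p-1}$. If paths of bricks advance
around this cycle, and if the homology of~$A$ relative to its exit set
resembles that of a periodic orbit, then~$A$ contains a periodic orbit.

The proof in~\cite{MSTW} has three layers. First, the bricks yield a map
from~$A$ to the circle, and a rotating circle is attached to the exit
set. Second, a theorem of Fuller~\cite{F65} converts this map into a
global section. Third, the orbit is supplied by a theorem of McCord,
Mischaikow, and Mrozek~\cite[Theorem~1.3]{MMM}. Most of the difficulty
lies in this last result. It rests on the Conley index for maps, on a
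comparison of the index of a semiflow with that of its Poincar\'e map,
and on the relation between the Conley index and the zeta function.

Two recent papers return to the subject. Thorpe and Wanner~\cite{TW}
generalize the notion of brick decomposition and keep the above line of
proof. They also point out that for $p=3$ the construction of the map to
the circle requires an additional hypothesis, which they impose. Mrozek,
Srzednicki, and Wanner~\cite{MSW} apply the Lefschetz theorem directly to
a return map, and obtain a different criterion. It concerns flows which
cross the intersections of consecutive sets in one direction only, and
its hypothesis is the nonvanishing of a Lefschetz number on one of these
intersections.

Here we prove the theorem of~\cite{MSTW} as originally stated, including
semiflows and the case $p=3$, without the second and third layers. The
map to the circle defines an infinite cyclic cover with a height
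function. On this cover we flow for a time which depends on the height,
and then move $n$ sheets down. The resulting map pushes both ends of the
cover towards the middle, so the Lefschetz formula applies to it. It is
homotopic to a deck transformation, and its fixed points lie over
periodic orbits. A short count of eigenvalues finishes the proof. No
section, return map, or Conley index theory is used. The first layer
becomes shorter as well, since we need neither the uniqueness of the
brick path followed by a solution nor the divergence of its transition
times.

Several ingredients are borrowed. Following a solution from brick to
brick, mapping the sets~$A_i$ to arcs, and attaching a rotating circle
are ideas of~\cite{MSTW}. The use of angular functions and fixed point
theory to find periodic orbits goes back to Fuller~\cite{F63,F65}. That
an infinite cyclic cover can stand in homologically for a section is a
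classical principle, and the exact sequence we use is that of
Milnor~\cite{Mi}. Such covers appear in connection with Poincar\'e maps
in~\cite{Sr}. The parity argument for the eigenvalue~$1$ is adapted
from~\cite{MMM}. Our contribution is the direct route through the
map~\eqref{eq:F}, together with the observation that the map to the
circle is needed only on the points which never leave~$A$. This
observation settles the case $p=3$.

Section~\ref{sec:examples} illustrates these two points by examples, and
Section~\ref{sec:prelim} collects the background. In
Section~\ref{sec:cover} we prove an existence theorem for periodic orbits
which does not mention bricks. Section~\ref{sec:bricks} deduces from it
the theorem of~\cite{MSTW}, stated there as Theorem~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two illustrations of the approach}
\label{sec:examples}

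The examples in this section serve as motivation. The proofs do not
depend on them.

\subsection{Periodic orbits in a suspension}

Consider the suspension flow of a homeomorphism~$f$ of a compact
space~$\Sigma$. Its infinite cyclic cover is $\Sigma\times\RR$, the flow
lifts to translation in the second coordinate, and the deck group is
generated by $T(x,s)=(f(x),s-1)$. Flowing for the time~$\lambda(s)$ and
then applying~$T^n$ gives the map
\[
  (x,s)\mapsto\bigl(f^n(x),\,s+\lambda(s)-n\bigr).
\]
If $\lambda(s)>n$ for $s<0$ and $\lambda(s)<n$ for $s>0$, its fixed
points correspond to those of~$f^n$. However, this map is built only from
the flow, the height~$s$, and~$T$. It therefore still makes sense when no
section is at hand.

\subsection{Three bricks with a common point}
\label{sec:triple}

A rotating circle cut into three arcs satisfies the hypotheses of
Theorem~\ref{thm:main} with $p=3$. Add to the phase space a disjoint
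plane with the constant vector field~$(1,1)$, and add to the block the
square~$[0,2]^2$, cut into the bricks
\[
  \sigma_0=[0,1]\times[0,2],\qquad
  \sigma_1=[1,2]\times[0,1],\qquad
  \sigma_2=[1,2]\times[1,2].
\]
Put~$\sigma_i$ into the $i$-th group. The square has trivial homology
relative to its exit set. Every maximal brick path in it ends
in~$\sigma_2$, whose exit set lies in that of the square. Thus all
hypotheses still hold. But $(1,1)\in A_0\cap A_1\cap A_2$, so no map
sends the sets~$A_i$ into the three closed thirds of a circle. We will
see that a common point of this kind always leaves the block.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:prelim}

We write $D\subset\CC$ for the closed unit disk, $S^1$ for its boundary,
and $e(s):=\exp(2\pi\sqrt{-1}\,s)$. Homology is singular, with rational
coefficients. The Lefschetz number of an endomorphism $h=(h_q)$ of a
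finite-dimensional graded vector space is
$\Lambda(h):=\sum_q(-1)^q\tr h_q$.

\subsection{Background from topology}

\subsubsection{Absolute neighborhood retracts}

Open subsets, retracts, and finite products of metrizable absolute
neighborhood retracts (ANRs) are ANRs. We also use two standard facts
about a pair $Q\subset P$ of compact ANRs, where~$Q$ may be empty.
\begin{itemize}
\item[(R1)] If $R$ is a compact ANR and $f\colon Q\to R$ is continuous,
then the adjunction space $P\cup_f R$ is a compact ANR;
see~\cite[Chapter~V]{Bo} or~\cite[Theorem~5.6.1]{vM}.
\item[(R2)] The inclusion $Q\subset P$ is a cofibration. Hence
$H_*(P,Q)$ is the reduced homology of~$P/Q$, the one-point
compactification of $P\setminus Q$.
\end{itemize}

\subsubsection{The fixed point index}

Let $U$ be an open subset of an ANR~$P$. A map or homotopy into~$P$ is
\emph{compact} if its image lies in a compact set. Every continuous
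compact map $f\colon U\to P$ with compact fixed point set has an index
$\ind(f,U)\in\ZZ$ with the following properties; see~\cite{Gr}
or~\cite{GD}.
\begin{itemize}
\item[(I1)] If an open set $W\subset U$ contains all fixed points of~$f$,
then $\ind(f,W)=\ind(f,U)$.
\item[(I2)] The index is constant along a compact homotopy for which the
union of the fixed point sets is compact. A constant map with value
in~$U$ has index~$1$.
\item[(I3)] Suppose that $f(U)$ lies in a compact subset of~$U$, so
that~$f_*$ acts on~$H_*(U)$. Then $H_*(U)/\bigcup_k\ker f_*^k$ is
finite-dimensional, and the endomorphism induced on it by~$f_*$ has
Lefschetz number $\ind(f,U)$.
\end{itemize}
Property~(I3) is the Lefschetz--Hopf theorem for compact self-maps of the
ANR~$U$. The following consequence is familiar from the theory of compact
absorbing contractions, see for instance~\cite{Go}.

\begin{lem}[Lefschetz formula with an absorbing set]
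\label{lem:lefschetz}
Let $F$ be a continuous self-map of an ANR~$P$ such that~$F_*$ is
injective. Let $U\subset P$ be open. Suppose that $F(U)$ lies in a compact
subset of~$U$, and that each compact subset of~$P$ is mapped into~$U$ by
some iterate of~$F$. Then $H_*(P)$ is finite-dimensional and
$\Lambda(F_*)=\ind(F,U)$.
\end{lem}

\begin{proof}
Let $f\colon U\to U$ be the restriction of~$F$, and let
$j\colon H_*(U)\to H_*(P)$ be induced by inclusion, so that $jf_*=F_*j$.
Singular chains have compact support. Hence each class in~$\ker j$ is
killed by a power of~$f_*$, and each class in~$H_*(P)$ is sent
into~$\im j$ by a power of~$F_*$. Since~$F_*$ is injective, the first
fact gives $\ker j=\bigcup_k\ker f_*^k$. By~(I3), the space~$\im j$ is
finite-dimensional, and the restriction of~$F_*$ to it has Lefschetz
number $\ind(F,U)$. This restriction is injective, hence onto~$\im j$.
So $F_*^k\alpha\in\im j$ implies $\alpha\in\im j$, and the second fact
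gives $\im j=H_*(P)$.
\end{proof}

\subsection{Background from dynamics}

From now on, $\phi$ is a semiflow on a locally compact metric
space~$(X,d)$, and $x\cdot t:=\phi(x,t)$. A flow is treated by restricting
it to $t\ge0$. A \emph{periodic orbit} is the orbit of a nonstationary
point~$x$ with $x\cdot t=x$ for some $t>0$.

\subsubsection{Exit sets and exit times}

Let $B\subset X$ be compact. Its \emph{exit set} and \emph{weak exit set}
are
\begin{align*}
  B^-&:=\{x\in B\mid x\cdot(0,\epsilon)\cap B=\emptyset
        \text{ for some }\epsilon>0\},\\
  B^{w-}&:=\{x\in B\mid x\cdot(0,\epsilon)\not\subset B
        \text{ for all }\epsilon>0\}.
\end{align*}
Clearly $B^-\subset B^{w-}\subset\bd B$. The \emph{entry set}~$B^+$ and
the \emph{weak entry set}~$B^{w+}$ consist of those $x\in\bd B$ for which
every backward solution~$\gamma$ with $\gamma(0)=x$ satisfies the
corresponding condition, with $\gamma((-\epsilon,0))$ in place of
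$x\cdot(0,\epsilon)$. The set~$B$ is an \emph{isolating block} if~$B^{w-}$
is closed and $\bd B=B^{w-}\cup B^{w+}$. Entry sets are needed only to
state the theorem.

If~$B^-$ is closed, the \emph{exit time} $\tau_B(x)$ of $x\in B$ is the
least $t\ge0$ with $x\cdot t\in B^-$, or~$\infty$ if there is none. We
recall Wa\.zewski's argument.

\begin{lem}[Continuity of the exit time]
\label{lem:exit}
Let~$B$ be compact and~$B^-$ closed. Then $\tau_B\colon B\to[0,\infty]$
is continuous. For $x\in B$ and finite $t\in[0,\tau_B(x)]$ we have
$x\cdot t\in B$ and $\tau_B(x\cdot t)=\tau_B(x)-t$.
\end{lem}

\begin{proof}
If $x\in B$ and $x\cdot t\notin B$, then the last $s<t$ with
$x\cdot s\in B$ satisfies $x\cdot s\in B^-$, so $\tau_B(x)<t$. This
gives the second assertion. It also shows that $\tau_B(x)<t$ holds
precisely when $x\cdot s\notin B$ for some $s<t$. On the other hand,
$\tau_B(x)>t$ holds precisely when $x\cdot[0,t]$ misses~$B^-$. Both
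conditions are open in~$x$.
\end{proof}

In particular, the set
\[
  K(B):=\{x\in B\mid\tau_B(x)=\infty\}
\]
is compact, forward invariant, and disjoint from~$B^-$.

\subsubsection{Winding maps}

Consider a semiflow on a compact metric space~$P$ and a continuous map
$g\colon P\to S^1$. Homotopy lifting provides a unique continuous
function $\Delta g\colon P\times[0,\infty)\to\RR$ with $\Delta g(x,0)=0$
and $g(x\cdot t)=g(x)\,e(\Delta g(x,t))$. By uniqueness,
\begin{equation}\label{eq:cocycle}
  \Delta g(x,t+s)=\Delta g(x,t)+\Delta g(x\cdot t,s).
\end{equation}
We call~$g$ a \emph{winding map} if $\Delta g(x,\cdot)$ is unbounded above
for every $x\in P$.

\begin{lem}[Winding is uniform]
\label{lem:uniform}
If~$g$ is a winding map, then $\Delta g(x,t)\to\infty$ as $t\to\infty$,
uniformly in $x\in P$.
\end{lem}

\begin{proof}
By compactness there is a finite set~$J$ of positive times such that each
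$x\in P$ has $\Delta g(x,s)>1$ for some $s\in J$. Let $b:=\max J$, and
let~$M$ bound $|\Delta g|$ on $P\times[0,b]$. From an orbit segment of
duration~$t$, cut off successive initial pieces, each with duration in~$J$
and with $\Delta g>1$, until the remaining duration is less than~$b$.
There are at least $t/b-1$ pieces, so~\eqref{eq:cocycle} gives
$\Delta g(x,t)\ge t/b-1-M$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Periodic orbits via the infinite cyclic cover}
\label{sec:cover}

Throughout this section, $A\subset X$ is a compact ANR with closed exit
set~$A^-$, and $g\colon K\to S^1$ is a winding map on $K:=K(A)$. We first
divert the solutions which leave~$A$ onto a circle. We then compute the
Lefschetz numbers of the deck transformations, and finally compare them
with the homology of~$(A,A^-)$.

\subsection{Attaching a rotating circle}

The following construction is a variant of the one in~\cite{MSTW}.
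Since~$g$ need not extend to a map $A\to S^1$, we attach a disk and then
discard its interior.

\begin{prop}[Closing up the semiflow]
\label{prop:Y}
There are a compact ANR $Y\supset S^1$, a semiflow~$\Phi$ on~$Y$, and a
winding map $G\colon Y\to S^1$ with the following properties.
\begin{itemize}
\item[(i)] $H_*(Y,S^1)\cong H_*(A,A^-)$.
\item[(ii)] $G(z)=z$ and $\Phi(z,t)=e(t)z$ for $z\in S^1$.
\item[(iii)] Some open neighborhood~$O$ of~$S^1$ satisfies
$\Phi(O,t)\subset S^1$ for all $t\ge1/2$.
\item[(iv)] Every periodic orbit of~$\Phi$ other than~$S^1$ is a periodic
orbit of~$\phi$ in~$K$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\tau:=\tau_A$. By Tietze's theorem, $g$ has a continuous extension
$f\colon A\to\CC$. Then $f/\max(|f|,1/2)$ is an extension $A\to D$, again
denoted by~$g$, which has modulus one near~$K$. The compact sets
$\{\tau\ge c\}$ decrease to~$K$ as $c\to\infty$. So we can fix $c>0$ such
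that $|g|=1$ on $N:=\{\tau\ge c\}$. Put $E:=\{\tau\le c\}$.

The map $x\mapsto x\cdot\max(\tau(x)-c,0)$ retracts the open subset
$A\setminus K$ of~$A$ onto~$E$. Hence~$E$ is a compact ANR, and by~(R1) so
is $Z:=A\cup_{g|_E}D$. Let
\[
  Y:=(A\setminus E)\cup S^1\subset Z .
\]
This set is compact, being the image of $N\sqcup S^1$. Since $Y\cup D=Z$
and $Y\cap D=S^1$, radial projection in~$D$ defines a retraction
$Z\setminus\{0\}\to Y$. Thus~$Y$ is an ANR. The homotopy
$(x,s)\mapsto x\cdot(s\tau(x))$ is a deformation retraction of~$E$
onto~$A^-$, and $A\setminus E=Y\setminus S^1$. With~(R2) we obtain
$H_*(A,A^-)\cong H_*(A,E)\cong H_*(Y,S^1)$, which is~(i).

Define~$G$ and~$\Phi$ on~$S^1$ by~(ii). For $x\in N$ put $G(x):=g(x)$ and
\[
  \Phi(x,t):=
  \begin{cases}
    x\cdot t & \text{if } t\le\tau(x)-c,\\
    e(t-\tau(x)+c)\,g\bigl(x\cdot(\tau(x)-c)\bigr)
      & \text{if } t\ge\tau(x)-c.
  \end{cases}
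\]
The two cases describe closed sets, and they give the same point of~$Y$
where both apply. The definitions also respect the identification of
$x\in N\cap E$ with~$g(x)$. Hence~$G$ and~$\Phi$ are continuous. A
solution follows~$\phi$ until it reaches~$E$ and rotates afterwards,
so~$\Phi$ is a semiflow. Property~(iii) holds for
$O:=Y\setminus\{\tau\ge c+1/2\}$. Finally, we have $\Phi=\phi$ and $G=g$
on~$K$, while every other point reaches~$S^1$ in finite time.
Therefore~$G$ is a winding map and~(iv) holds.
\end{proof}

\subsection{Lefschetz numbers of deck transformations}

The infinite cyclic cover of~$Y$ determined by~$G$, and a generator of its
covering action, are
\[
  \tY:=\{(y,s)\in Y\times\RR\mid G(y)=e(s)\},
  \qquad T(y,s):=(y,s-1).
\]
The open subset $\{G(y)\ne-e(s)\}$ of $Y\times\RR$ retracts onto~$\tY$,
by moving~$s$ to the nearest solution of $G(y)=e(s)$. Hence~$\tY$ is an
ANR. The part of~$\tY$ over~$S^1$ is the line
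$L:=\{(e(s),s)\mid s\in\RR\}$. The next result is the central step.

\begin{prop}[Lefschetz numbers in the absence of periodic orbits]
\label{prop:deck}
Suppose that~$S^1$ is the only periodic orbit of~$\Phi$. Then $H_*(\tY)$
is finite-dimensional, and $\Lambda(T_*^n)=1$ for all $n\ge1$.
\end{prop}

\begin{proof}
Fix $n\ge1$. By Lemma~\ref{lem:uniform} there is a $b\ge n+1$ with
$\Delta G(y,b)\ge n+1$ for all $y\in Y$. Put
$\lambda(s):=\min(b,\max(0,n-s))$, and define $F\colon\tY\to\tY$ by
\begin{equation}\label{eq:F}
  F(y,s):=\bigl(\Phi(y,\lambda(s)),\;s+\Delta G(y,\lambda(s))-n\bigr).
\end{equation}
Multiplying~$\lambda$ by a parameter in~$[0,1]$ gives a homotopy
from~$T^n$ to~$F$. In particular, $F_*=T_*^n$ is an isomorphism.

Let~$s'$ denote the second coordinate of~$F(y,s)$. If $s\ge b$, then
$\lambda(s)=0$ and $s'\le s-1$. If $s\le-b$, then $\lambda(s)=b$ and
$s'\ge s+1$. Moreover, $|s'-s|$ is bounded by a constant~$M$, because
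$Y\times[0,b]$ is compact. It follows that
\[
  |s'|\le\max(|s|-1,\;b+M).
\]
Thus~$F$ maps $U:=\{|s|<b+M+1\}$ into its compact subset
$\{|s|\le b+M\}$, and every compact subset of~$\tY$ is mapped into~$U$ by
an iterate of~$F$. By Lemma~\ref{lem:lefschetz}, the space~$H_*(\tY)$ is
finite-dimensional and $\Lambda(T_*^n)=\ind(F,U)$.

A fixed point $(y,s)$ of~$F$ satisfies
\[
  \Phi(y,\lambda(s))=y
  \qquad\text{and}\qquad
  \Delta G(y,\lambda(s))=n .
\]
Since $n\neq0$, the point~$y$ lies on a periodic orbit, and so $y\in S^1$.
The second equation now reads $\lambda(s)=n$, which means $s=0$. Hence
$o:=(1,0)$ is the only fixed point. On its neighborhood
\[
  W:=\{(y,s)\in\tY\mid y\in O,\ |s|<1/2\}
\]
we have $\lambda(s)=n-s>1/2$. Therefore $F(W)\subset L$ and
$F(W\cap L)=\{o\}$. Contracting the line~$L$ linearly to~$o$ gives a
compact homotopy from~$F|_W$ to the constant map~$o$, and~$o$ is the only
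fixed point at each stage. By~(I1) and~(I2), we conclude that
$\ind(F,U)=\ind(F,W)=1$.
\end{proof}

\subsection{Periodic orbits via winding maps}

It remains to show that the homological hypothesis of~\cite{MMM,MSTW} is
incompatible with these Lefschetz numbers.

\begin{thm}[Periodic orbits via winding maps]
\label{thm:winding}
Let $A\subset X$ be a compact ANR such that~$A^-$ is closed and~$K(A)$
admits a winding map. Suppose that $H_*(A,A^-)\ne0$, and that for some
$r\in\{0,1\}$,
\begin{equation}\label{eq:betti}
  \dim H_{2n+r}(A,A^-)=\dim H_{2n+r+1}(A,A^-)
  \qquad\text{for all } n\in\ZZ .
\end{equation}
Then~$A$ contains a periodic orbit.
\end{thm}

\begin{proof}
Suppose not. Then Proposition~\ref{prop:deck} applies, by
Proposition~\ref{prop:Y}(iv). Since~$L$ is contractible,
$H_*(\tY,L)=H_*(\tY)/H_0(L)$, and~$T$ acts trivially on $H_0(L)=\QQ$. So
$H_*(\tY,L)$ is finite-dimensional, and the maps~$T_q$ induced by~$T$
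on~$H_q(\tY,L)$ satisfy
\begin{equation}\label{eq:traces}
  \sum_q(-1)^q\tr T_q^n=0\qquad\text{for all } n\ge1 .
\end{equation}

The lifts of a singular simplex of~$Y$ form one free orbit of~$T$, and
they lie in~$L$ precisely when the simplex lies in~$S^1$. Hence, as
in~\cite{Mi}, the sequence of singular chain complexes
\[
  0\longrightarrow C_*(\tY,L)\xrightarrow{\;T-1\;}C_*(\tY,L)
   \longrightarrow C_*(Y,S^1)\longrightarrow0
\]
is exact. Put $a_q:=\dim\ker(T_q-1)=\dim\coker(T_q-1)$. The long exact
homology sequence and Proposition~\ref{prop:Y}(i) give
\[
  \dim H_q(A,A^-)=a_q+a_{q-1}.
\]
Thus some~$a_q$ is positive, and~\eqref{eq:betti} becomes
$a_{2n+r-1}=a_{2n+r+1}$ for all $n\in\ZZ$. Since $a_q=0$ for $q<0$, we get
$a_q=0$ whenever $q\not\equiv r\pmod 2$. In other words, $1$ is an
eigenvalue of some~$T_q$, and this happens in degrees of one parity only.

Choose a complex polynomial~$\pi$ with $\pi(1)=1$ which vanishes at~$0$
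and at all eigenvalues of the maps~$T_q$ other than~$1$. Then
$\tr\pi(T_q)$ is the algebraic multiplicity of~$1$ as an eigenvalue
of~$T_q$, and therefore $\sum_q(-1)^q\tr\pi(T_q)\ne0$. Since~$\pi$ has no
constant term, this contradicts~\eqref{eq:traces}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Periodic orbits via bricks}
\label{sec:bricks}

We now recall the combinatorial setting of~\cite{MSTW} and show that it
provides a winding map.

\subsection{Bricks and itineraries}

\begin{defn}[Bricks, paths, and decompositions]
A \emph{brick} is a compact set $\sigma\subset X$ which contains no full
solution, and for which~$\sigma^-$ and~$\sigma^+$ are closed with
union~$\bd\sigma$. An ordered pair $(\sigma,\rho)$ of distinct bricks is
\emph{proper} if $\sigma\cap\rho=\sigma^-\cap\rho^+\ne\emptyset$. A
\emph{brick path} is a finite or infinite sequence of bricks in which
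consecutive terms form proper pairs. A \emph{brick decomposition} of a
compact set~$A$ is a finite family~$\cA$ of bricks with union~$A$, such
that any two distinct members which intersect form a proper pair in at
least one order. A brick path in~$\cA$ is \emph{maximal} if it is
infinite or cannot be prolonged in~$\cA$.
\end{defn}

Let~$\cA$ be a brick decomposition of~$A$. We use three immediate
consequences of the definition.
\begin{itemize}
\item[(B1)] The exit time of a brick is finite at each of its points.
Otherwise the brick would contain a nonempty $\omega$-limit set, and thus
a full solution.
\item[(B2)] If $\sigma\ne\rho$ belong to~$\cA$ and~$\sigma$ meets
$\rho\setminus\rho^-$, then $(\sigma,\rho)$ is proper, because
$(\rho,\sigma)$ is not.
\item[(B3)] Each $x\in A\setminus A^-$ lies in $\rho\setminus\rho^-$ for
some $\rho\in\cA$. Otherwise $x\cdot(0,\epsilon)$ would miss all bricks
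for small~$\epsilon$.
\end{itemize}
In~(B3) we have $\tau_\rho(x)>0$, so $x\notin A^{w-}$ by
Lemma~\ref{lem:exit}. Hence $A^-=A^{w-}$. In particular, if~$A$ is an
isolating block, then~$A^-$ is closed.

\begin{lem}[Itineraries]
\label{lem:itinerary}
Let~$\cA$ be a brick decomposition of an isolating block~$A$. Let
$x\in K(A)$ and $x\in\sigma_0\in\cA$. Then there are an infinite brick
path $(\sigma_0,\sigma_1,\ldots)$ in~$\cA$ and times
$0=t_0\le t_1\le\ldots$ such that
\[
  x\cdot[t_j,t_{j+1}]\subset\sigma_j
  \quad\text{and}\quad
  \sigma_j^-\not\subset A^-
  \qquad\text{for all } j\ge0 .
\]
If $x\in\rho\setminus\rho^-$ for a brick $\rho\ne\sigma_0$ in~$\cA$, then
one can take $\sigma_1=\rho$.
\end{lem}

\begin{proof}
Given~$t_j$ and $\sigma_j\ni x\cdot t_j$, put
$t_{j+1}:=t_j+\tau_{\sigma_j}(x\cdot t_j)$, which is finite by~(B1). The
point $y:=x\cdot t_{j+1}$ lies in~$\sigma_j^-$ but not in~$A^-$.
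Using~(B3), choose any $\sigma_{j+1}\in\cA$ with
$y\in\sigma_{j+1}\setminus\sigma_{j+1}^-$. Then
$\sigma_{j+1}\ne\sigma_j$, and $(\sigma_j,\sigma_{j+1})$ is proper
by~(B2). In the situation of the last assertion, (B2) gives
$x\in\sigma_0^-$. So $t_1=0$, and~$\rho$ is a possible choice
for~$\sigma_1$.
\end{proof}

We call any such path an \emph{itinerary} of~$x$.

\subsection{The existence theorem for brick decompositions}

We can now state and prove \cite[Theorem~4.6]{MSTW}.

\begin{thm}[Mrozek, Srzednicki, Thorpe, and Wanner]
\label{thm:main}
Let~$\cA$ be a brick decomposition of a compact set $A\subset X$,
partitioned into nonempty families~$\cA_i$ indexed by $i\in\ZZ_p$.
Let~$A_i$ be the union of the bricks in~$\cA_i$. Assume the following.
\begin{itemize}
\item[(a)] $A$ is an isolating block, and $A$ and~$A^-$ are ANRs.
\item[(b)] $H_*(A,A^-)\ne0$, and~\eqref{eq:betti} holds for $r=0$ or
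$r=1$.
\item[(c)] $p\ge3$.
\item[(d)] $A_i\cap A_{i+1}\ne\emptyset$ for all~$i$.
\item[(e)] $A_i\cap A_j=\emptyset$ unless $j\in\{i-1,i,i+1\}$.
\item[(f)] Each maximal brick path $(\sigma_0,\sigma_1,\ldots)$ in~$\cA$
with $\sigma_0\in\cA_i$ has a term~$\sigma_k$ with
$\sigma_k^-\subset A^-$, or else a term $\sigma_k\in\cA_{i+1}$ such that
none of $\sigma_1,\ldots,\sigma_{k-1}$ belongs to~$\cA_{i+2}$.
\end{itemize}
Then~$A$ contains a periodic orbit.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:winding}, it suffices to find a winding map on
$K:=K(A)$. Every tail of an itinerary is a maximal brick path for which
the first alternative in~(f) fails. So itineraries obey the following
rule.
\begin{itemize}
\item[$(*)$] After any term in~$\cA_i$ there comes a term in~$\cA_{i+1}$,
and the first such term precedes all subsequent terms in~$\cA_{i+2}$.
\end{itemize}

We first show that $K\cap A_{i-1}\cap A_i\cap A_{i+1}=\emptyset$ for
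all~$i$. For $p\ge4$ this follows from~(e). Let $p=3$ and $x\in K$.
By~(B3), we have $x\in\rho\setminus\rho^-$ for some~$\rho$, say
$\rho\in\cA_j$. If~$x$ belonged to a brick $\sigma\in\cA_{j-2}$, it would
have an itinerary $(\sigma,\rho,\ldots)$, contrary to~$(*)$. Hence
$x\notin A_{j-2}$, as required.

The sets~$A_i$ are compact and nonempty, so we can now define
\[
  g(x):=e\left(\frac1p\left(i+
     \frac{d(x,A_{i-1})}{d(x,A_{i-1})+d(x,A_{i+1})}\right)\right)
  \qquad\text{for } x\in K\cap A_i .
\]
On $K\cap A_i\cap A_{i+1}$ both formulas give $e((i+1)/p)$, and by~(e)
there are no other overlaps. Thus $g\colon K\to S^1$ is continuous.

To see that~$g$ is a winding map, fix $x\in K$ and an itinerary
$(\sigma_j)$ of~$x$, with times~$t_j$. Write $g(x\cdot t)=e(v(t)/p)$ with
a continuous real function~$v$. If $\sigma_j\in\cA_i$, then the connected
set $v([t_j,t_{j+1}])$ lies in one of the disjoint intervals $[m,m+1]$
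with $m\equiv i\pmod p$. Call this interval $[m_j,m_j+1]$. Consecutive
intervals share the point~$v(t_{j+1})$, so $|m_{j+1}-m_j|\le1$.

Given~$j$, rule~$(*)$ provides a $k>j$ with $m_k\equiv m_j+1\pmod p$ such
that none of $m_j,\ldots,m_k$ equals $m_j+2-p$. This number is smaller
than~$m_j$ because $p\ge3$, and steps of size at most one cannot jump over
it. Hence $m_k>m_j+2-p$, and the congruence forces $m_k\ge m_j+1$.
Consequently the integers~$m_j$ are unbounded above, and so is
$\Delta g(x,t)=(v(t)-v(0))/p$.
\end{proof}

We close with two comments on the hypotheses.
\begin{itemize}
\item The proof uses nothing about entry sets, nor the assumption
that~$A^-$ is an ANR. Condition~(d) serves only to make the sets~$A_i$
nonempty. For $p=3$ nothing is assumed about $A_0\cap A_1\cap A_2$, so the
example of Section~\ref{sec:triple} is covered.
\item In the paths constructed in Lemma~\ref{lem:itinerary}, a point of
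$\sigma_j\cap\sigma_{j+1}$ stays in~$\sigma_{j+1}$ for a positive time.
These paths are therefore \emph{sharp} in the sense
of~\cite[Section~5.5]{MSTW}. Hence it suffices to assume~(f) for sharp
paths, which is the form of the theorem applied there to combinatorial
multivector fields.
\end{itemize}

\end{document}
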